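# Arrhenius Bounds on Ageing and Relaxation in Glass Forming Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that single-particle relaxation in the binary mixture of soft repulsive particles, with Brownian dynamics in any dimension $d\ge2$, is never slower than an Arrhenius law. After a time $\exp(E/T)$, all but a prescribed small fraction of the particles have left their positions and lost every one of their neighbors. The energy $E$ is independent of the temperature, the system size and the waiting time, and the statement holds in a quenched glass as well as in equilibrium. The self-diffusion coefficient obeys a bound of the same form. For these quantities this excludes a Vogel-Fulcher divergence, and also the indefinite super-Arrhenius growth that has been proposed in its place. We further prove that regions of size $\ell$ in an ageing system equilibrate within a time $\exp(A\ell^{d-1}/T)$. In equilibrium, collective observables relax within a time of order $\exp(A\xi^{d-1}/T)$, where $\xi$ is the static point-to-set length.

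## I. Introduction

This paper asks how fast the relaxation time of a structural glass former can grow on cooling. Ilyin, Procaccia, Regev and Schupper [1] approached the question with simulations of a two-dimensional mixture of soft disks [2]. They proposed that, contrary to the Vogel-Fulcher and Adam-Gibbs formulae, the relaxation time is finite at every $T>0$ and grows at most super-exponentially. Their description of the slowing down is

$$\tau_\alpha=\tau_0\exp(A\xi/T),\tag{1}$$

with a cluster size $\xi$ that increases as $T$ decreases.

Several parts of this picture have a rigorous basis. Eckmann and Procaccia [3] showed that the mixture is ergodic when the number of particles is finite, which does not bound the relaxation time uniformly in that number. The equilibrium self-diffusion coefficient is known to be positive in lattice gases [4,5] and, by a theorem of Osada, for Brownian particles with a hard core [6]. Montanari and Semerjian [7] proved $\tau\le\exp(C\xi^d)$ for discrete spins, with $\xi$ the point-to-set length [8], and they listed off-lattice particles with Langevin dynamics as an open problem. A return to Arrhenius behavior at very low temperature has been anticipated on physical grounds [9], but we know of no proof for a continuum glass former.

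We give such a proof for the mixture of Ref. [1], with a finite interaction range and overdamped Langevin dynamics. It needs no information about the ground state or the phase diagram, and it applies out of equilibrium. We also prove the off-lattice upper bound sought in Ref. [7], with the surface $\xi^{d-1}$ in place of the volume $\xi^d$. In two dimensions this bound has the form of Eq. (1).

The method builds on several earlier ideas. Moving a tracer together with some empty space is familiar from lattice gases [4,5]. Making room by a radial displacement of the surroundings appears in the shoving model [10] and in free energy calculations [11]. Sweeping an interface between two replicas is the classical route to surface bounds for non-conserved lattice spins [12]. The use of free energy dissipation to obtain local equilibrium goes back to Refs. [13,14]. The new steps are an estimate that carries a particle through an arbitrary dense configuration despite the singular potential, and a sweep that conserves the number of particles of each species.

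In Sec. II we define the model and state the results. In Sec. III we construct a relaxation path and derive from it an inequality for a cavity. Section IV deduces the results. Section V considers other models, and Sec. VI contains a summary and a discussion. The static estimates and a combinatorial construction are given in the appendices.

## II. Relaxation times in a binary glass former

We consider $N$ particles of two species in a periodic cube $\Lambda$ of side $L$ and volume $V$, in dimension $d\ge2$. The density $N/V$ lies in a fixed interval $[\rho_1,\rho_2]$ with $0<\rho_1\le\rho_2<\infty$. The energy $U$ is a sum of pair potentials which, in reduced units and at short distance, read

$$\phi_{ab}(r)=(\sigma_{ab}/r)^{12},\qquad a,b=1,2.\tag{2}$$

In Ref. [1], $\sigma_{22}=1.4\sigma_{11}$ and $\sigma_{12}=1.2\sigma_{11}$. We let the potentials go smoothly and monotonically to zero at a finite distance, and take the largest cutoff as the unit of length. Thus $\phi_{ab}$ is non-negative and non-increasing, vanishes for $r\ge1$, and satisfies

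$$-r\phi_{ab}'(r)\le\kappa\,[\phi_{ab}(r)+1]\tag{3}$$

for some constant $\kappa$.

The temperature $T=1/\beta$ is anywhere in $(0,1]$, and the dynamics is

$$dx_i=-\nabla_iU\,dt+\sqrt{2T}\,dW_i .\tag{4}$$

Angular brackets denote averages in the canonical Gibbs measure $\mu$, and $\|\cdot\|_p$ are the corresponding norms. We write $\Gamma F=\sum_i|\nabla_iF|^2$, and $\Gamma_SF$ when the sum is restricted to the particles in a region $S$. The process (4) is reversible. Its Dirichlet form is the closure of $T\langle\Gamma F\rangle$ on smooth functions [15].

The law of the configuration $X_t$ is written $f_t^2\mu$. We allow any initial law that is symmetric under permutations of like particles and has a bounded excess free energy per particle,

$$T\langle f_0^2\ln f_0^2\rangle\le\mathcal FN .\tag{5}$$

This includes equilibrium. It also includes a quench from any fixed temperature $T_0\ge T$, with $\mathcal F$ independent of $T$ (Appendix A).

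Constants may depend on $d$, the potentials, $\rho_1$, $\rho_2$, $\mathcal F$ and the distance $r_0$ introduced next. They never depend on $T$, $L$, the waiting time or the cavity size $\ell$. The value of $C$ may change from line to line.

### A. Single-particle relaxation

Fix any distance $r_0>0$ and compare the configurations at times $t_w$ and $t_w+t$. The self-overlap $C_{\rm ov}(t_w,t)$ is the mean fraction of particles whose two positions are within $r_0$ of each other. The bond function $C_{\rm b}(t_w,t)$ is the mean fraction of particles $i$ for which some $j\ne i$ is within $r_0$ of $i$ at both times. Bonds are the more demanding test in two dimensions, where long-wavelength vibrations can reduce the overlap without any rearrangement [16].

**Result 1.** *For every $\varepsilon>0$ there are constants $E$ and $L_0$ such that, for all $T\le1$, $L\ge L_0$ and $t_w\ge0$,*

$$C_{\rm ov}(t_w,t)\le\varepsilon\quad\text{and}\quad C_{\rm b}(t_w,t)\le\varepsilon\qquad\text{whenever } t\ge e^{E/T}.\tag{6}$$

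**Result 2.** *There are constants $E'$ and $L_0$ such that in equilibrium, for all $T\le1$, $L\ge L_0$ and $t>0$, the unwrapped displacement of any particle satisfies*

$$\langle|x_i(t)-x_i(0)|^2\rangle\ge2d\,e^{-E'/T}\,t .\tag{7}$$

The self-diffusion coefficient is therefore at least $e^{-E'/T}$, in whichever order the limits of large $t$ and $L$ are taken.

### B. Collective relaxation

A *cavity* is a cube $Q$ of side $\ell$, with $2\le\ell\le L/8$. Given a configuration $X$, we form $X^Q$ by keeping the particles outside $Q$ and redrawing the positions of those inside from the Gibbs distribution, conditioned on their staying inside. We set $\Pi_QF(X)=\mathbb E[F(X^Q)\,|\,X]$.

Let $\delta_Q(s)$ be the total variation distance between the laws of $X_s$ and $X_s^Q$. It measures how far the cavity is from equilibrium, given its surroundings and its content.

**Result 3.** *For every $\varepsilon>0$ there is a constant $A$ such that the average of $\delta_Q(s)$, over the position of $Q$ and over $s\in[t_w,t_w+t]$, is at most $\varepsilon$ whenever*

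$$t\ge\exp(A\ell^{d-1}/T).\tag{8}$$

The equilibrated length in an ageing glass thus grows at least as $(T\ln t/A)^{1/(d-1)}$.

Next let $g$ be any observable that is symmetric in like particles, with $\langle g\rangle=0$ and $\langle g^2\rangle=1$. An example is the normalized local shear stress of Ref. [1]. Its equilibrium autocorrelation is $C_g(t)=\langle g(X_0)g(X_t)\rangle$, and its point-to-set correlation is $\|\Pi_Qg\|_2^2$.

**Result 4.** *There is a constant $A$ such that, for every such $g$, every cavity and every $t>0$,*

$$C_g(t)^{1/2}\le\|\Pi_Qg\|_2+2\|g\|_4\,e^{-\ell^d/T}+\big(e^{A\ell^{d-1}/T}/t\big)^{1/4}.\tag{9}$$

Define $\xi$ as the smallest integer side of a cavity for which $\|\Pi_Qg\|_2^2\le\varepsilon$ and the middle term in (9) is at most $\sqrt\varepsilon/2$. The time $\tau_g$ at which $C_g$ falls to $4\varepsilon$ then obeys

$$\tau_g\le16\,\varepsilon^{-2}\exp(A\xi^{d-1}/T).\tag{10}$$

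## III. The anatomy of a relaxation path

Let $\hat Q$ be the cube of side $4\ell$ concentric with $Q$, and let $U_S$ be the energy of the particles in $S$ taken by themselves. Given $M$, let $\mathcal G_Q$ be the event that $U_{\hat Q}\le M\ell^d$ in both $X$ and $X^Q$. Averages over the pair $(X,X^Q)$ are taken with $X$ drawn from $\mu$, so the pair is exchangeable. The notation $\mathbb E[\,\cdot\,;\mathcal G]$ restricts an average to the event $\mathcal G$.

The aim of this section is the *cavity inequality*

$$\mathbb E\big[\psi\,(F(X)-F(X^Q))^2;\mathcal G_Q\big]\le K\,\langle\psi\,\Gamma_{\hat Q}F\rangle,\qquad K=e^{A_M\ell^{d-1}/T}.\tag{11}$$

The constant $A_M$ depends on $M$, and $\psi\ge0$ is any bounded function of the configuration outside $\hat Q$. The function $F$ is symmetric in like particles, except for at most two tagged ones. We count each tagged particle as a species of its own, so there are $q\le4$ species. It suffices to treat smooth $F$.

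We regard configurations as finite sets of points that carry a species label, and write $+$ for their union. The vector of particle numbers of $\omega$ is $n(\omega)$, and its total is $|\omega|$. For a vector $m$ we put $|m|=\sum_am_a$ and $m!=\prod_am_a!$. Let $d\lambda$ denote integration over positions with the weight $1/n!$, summed over all $n$ unless $n$ is specified. The mass of $\lambda$ in a region $S$ is $e^{q|S|}$, and

$$\int d\lambda(\omega)\sum_{\zeta\subset\omega}G(\zeta,\omega\setminus\zeta)=\iint d\lambda(\zeta)\,d\lambda(\zeta')\,G(\zeta,\zeta').\tag{12}$$

### A. Carrying a particle in a bubble

Single out a particle at $x$ and call the remaining configuration $\eta$. Fix $R\ge2$ with $4(R+1)\le L$. For $s\in[0,1]$ we open a bubble of radius $s$ around $x$, by moving each particle of $\eta$ radially according to

$$r\mapsto r+s\,(1-r/R)_+ .$$

Call the result $\Phi_s\eta$. The map is injective, and only the $n_R$ particles in the ball $B_R(x)$ move.

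With $x$ as origin, the map is $y\mapsto(1-s/R)y+s\max(1,|y|/R)\,y/|y|$. The second term is the gradient of a convex function. Hence every distance after the map is at least $1-1/R$ times its original value.

By (3), each pair energy $\phi$ then rises by at most $C(\phi+1)/R$. A rise can occur only for pairs in $B_{R+1}(x)$ that were initially within distance 2. By (A1), the number of these pairs and the number $n_R$ are both at most $C[U_{B_{R+1}(x)}(\eta)+R^d]$.

The Jacobian $J_s$ of $\Phi_s$ is at least $(1-1/R)^{n_R}\ge e^{-2n_R/R}$. At $s=1$ it has the additional tangential factor $\prod_j\gamma_j^{d-1}$. Here $j$ runs over the moved particles, and $\gamma_j\in[1,1+1/r_j]$ is the ratio of the new distance from $x$ to the old distance $r_j$. Define

$$b(x,\eta)=\frac{C_1}{R}\big[U_{B_{R+1}(x)}(\eta)+R^d\big],\tag{13}$$

with $C_1$ large enough and independent of $R$. Since $\beta\ge1$ and $d\ge2$,

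$$J_s\,e^{-\beta U(\Phi_s\eta)}\ge e^{-\beta[U(\eta)+b]},\qquad J_1\,e^{-\beta U(\Phi_1\eta)}\ge e^{-\beta[U(\eta)+b]}\prod_j\gamma_j .\tag{14}$$

Now put $\tilde F(x,\eta)=F(\Phi_1\eta+x)$ and move $x$ at fixed $\eta$. The other particles flow around the bubble and return to their places behind it. The derivative of the $j$th displaced position with respect to $x$ is symmetric, with eigenvalues $1/R$ and $1-\gamma_j$, so its norm is at most $\gamma_j$. With $w=1+\sum_j\gamma_j$, the Cauchy-Schwarz inequality gives

$$|\nabla_x\tilde F|^2\le\Big(1+\sum_j\gamma_j^2\Big)\Gamma_{B_R(x)}F\le w\Big(\prod_j\gamma_j\Big)\Gamma_{B_R(x)}F ,$$

where $\Gamma F$ is evaluated at $\Phi_1\eta+x$. In that configuration the particle at $x$ interacts with no other. Using (14) and changing variables, we obtain

$$\int d\lambda(\eta)\,e^{-\beta[U(\eta)+b]}\,\frac{|\nabla_x\tilde F|^2}{w}\le\mathcal D(x),\tag{15}$$

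where

$$\mathcal D(x)=\int d\lambda(\eta)\,e^{-\beta U(\eta+x)}\,\Gamma_{B_R(x)}F(\eta+x).$$

While the bubble opens, each particle moves with speed at most 1. Therefore

$$[\tilde F(x,\eta)-F(\eta+x)]^2\le n_R\int_0^1ds\,\Gamma_{B_R(x)}F(\Phi_s\eta+x).$$

The interaction with the particle at $x$ can only decrease during the opening, so (14) also gives

$$\int d\lambda(\eta)\,e^{-\beta[U(\eta+x)+b]}\,\frac{[\tilde F(x,\eta)-F(\eta+x)]^2}{1+n_R}\le\mathcal D(x).\tag{16}$$

Both inequalities hold at fixed particle numbers. They also hold when the configuration is frozen outside a region that contains $B_R(x)$.

### B. Rebuilding a cavity

Freeze the particles outside $\hat Q$. It is enough to prove (11) with $\psi=1$ for the conditional averages, whose partition function we call $Z$. In this subsection constants may depend on $M$. By (A1), the event $\mathcal G_Q$ is empty unless $\hat Q$ holds at most $C\ell^d$ particles, which we therefore assume.

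#### 1. Relocating one particle

Let $\eta$ lack one particle of a given species, and let $x,y\in Q$ be two positions for it. For a constant $M'$ define

$$\Delta(\eta,x,y)=\mathbf 1[U_{\hat Q}(\eta)\le M'\ell^d]\;e^{-\beta\max\{U(\eta+x),\,U(\eta+y)\}}\,[F(\eta+x)-F(\eta+y)]^2 .$$

We claim that

$$\frac1Z\int d\lambda(\eta)\iint_{Q\times Q}dx\,dy\;\Delta\le e^{C\beta\ell^{d-1}}\langle\Gamma_{\hat Q}F\rangle .\tag{17}$$

Take $R=\ell$. Then $B_{R+1}(x)\subset\hat Q$, and $b\le C\ell^{d-1}$ for all $x\in Q$, however unevenly the energy of $\eta$ is distributed. Split $F(\eta+x)-F(\eta+y)$ into three differences: opening the bubble at $x$, moving it to $y$, and closing it there. The first and the last are controlled by (16).

For the middle one, the Boltzmann factor in $\Delta$ is at most $e^{-\beta U(\eta)}$. The function $\tilde F(\cdot,\eta)$ is bounded and locally Lipschitz away from the points of $\eta$, near which its gradient is $O(1/r)$. It therefore lies in the Sobolev space $W^{1,2d/(d+2)}(Q)$. The Sobolev-Poincaré inequality, followed by Hölder's, gives

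$$\frac1{|Q|}\iint[\tilde F(x)-\tilde F(y)]^2\le C\Big(\int_Q|\nabla\tilde F|^{\frac{2d}{d+2}}\Big)^{\frac{d+2}d}\le C\Big(\int_Qw^{d/2}\Big)^{2/d}\int_Q\frac{|\nabla\tilde F|^2}{w}.$$

Since $\gamma_j\le1+1/r_j$, the factor containing $w^{d/2}$ is at most $C\ell^{d+2}$. We can now apply (15).

Finally, (12) gives $\int_Q\mathcal D\,dx\le C\ell^dZ\langle\Gamma_{\hat Q}F\rangle$. All powers of $\ell$ can be absorbed in the exponential, and (17) follows.

#### 2. The sweep

Write $X=\chi+\omega$ and $X^Q=\chi+\omega'$, where $\chi$ lies outside $Q$. The vector $n=n(\omega)=n(\omega')$ is determined by $\chi$. The joint density is

$$\frac{e^{-\beta U(\chi+\omega)-\beta U(\chi+\omega')}}{Z\,Z_\chi(n)},\qquad Z_\chi(n)=\int_{n(\omega)=n}d\lambda(\omega)\,e^{-\beta U(\chi+\omega)}.\tag{18}$$

We replace the "old" particles $\omega$ by the "new" particles $\omega'$ gradually. A plane interface will not do, because the two replicas may differ in composition on one side of it by an amount of order $\ell^d$.

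In Appendix B we divide $Q$ into cells of side between 1 and 2, and construct unions of cells

$$\emptyset=I_0\subset\dots\subset I_p=Q,\qquad Q=O_0\supset\dots\supset O_p=\emptyset .$$

They depend only on the cell occupation numbers of $\omega$ and $\omega'$. With subscripts denoting restriction to a region, they have four properties.

(i) The distance between $I_k$ and $O_k$ is at least 1.

(ii) Both $\omega'_{I_k}+\omega_{O_k}$ and $\omega_{I_k}+\omega'_{O_k}$ have at most $n_a$ particles of each species $a$.

(iii) The seam $W_k=Q\setminus(I_k\cup O_{k+1})$ has at most $C\ell^{d-1}$ cells.

(iv) The pairs $(I_k,O_{k+1})$ belong to a fixed family of at most $e^{C\ell^{d-1}}$ pairs.

At stage $k$ we start from $\omega'_{I_k}+\omega_{O_k}$. We remove the old particles in $O_k\setminus O_{k+1}$ one at a time, and then add the new particles in $I_{k+1}\setminus I_k$ one at a time. In $2|n|$ steps altogether this turns $\omega$ into $\omega'$. By (i), old and new particles never interact. By (ii), there is never a surplus of any species.

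The missing particles are parked inside $Q$. Given $\chi,\omega,\omega'$, draw $n_a$ parking sites for each species $a$, one after another. Each is uniform among the points of $Q$ whose interaction with $\chi+\omega+\omega'$ and the earlier sites is at most $h$. By the insertion estimate of Appendix A, we can choose the constant $h$ so that these points always fill at least half of $Q$. Any $j$ specified sites then have a joint density at most $(2/|Q|)^j$.

When $m_a$ particles of species $a$ are missing, they occupy the first $m_a$ sites of that species. Each step is now the relocation of a single particle, and

$$[F(X)-F(X^Q)]^2\le2|n|\sum_{\rm steps}[F(\eta+x)-F(\eta+y)]^2 .\tag{19}$$

Here $x$ is the particle removed or added, and $y$ is its parking site. The unchanged part is $\eta=\chi+H+\pi$, where $H\subset\omega+\omega'$ and $\pi$ is the set of other parked particles. We put $m=n(\pi)=n-n(H+x)$.

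On $\mathcal G_Q$ we have $U_{\hat Q}(\eta)\le2M\ell^d+h|n|\le M'\ell^d$, which fixes $M'$. By the choice of the sites,

$$\max\{U(\eta+x),U(\eta+y)\}\le U(\chi+H+x)+h(|m|+1).\tag{20}$$

#### 3. The weight of a step

Consider a step at a stage with regions $I=I_k$, $O=O_{k+1}$ and $W=W_k$. Let $\bar H=\omega_I+\omega'_O$ and $\bar m=n-n(\bar H)$. By (ii), $\bar m\ge0$. Let $\zeta\subset\omega$ and $\zeta'\subset\omega'$ be the particles that belong to neither $H+x$ nor $\bar H$. They lie in $W$, and counting particles gives

$$|m|+|\bar m|=|\zeta|+|\zeta'|.\tag{21}$$

Neither $H+x$ nor $\bar H$ contains an interacting old-new pair. Since $\phi_{ab}\ge0$,

$$U(\chi+\omega)+U(\chi+\omega')\ge U(\chi+H+x)+U(\chi+\bar H)+U(\zeta)+U(\zeta').\tag{22}$$

We now average the sum in (19) on $\mathcal G_Q$. Fix the pair $(I,O)$, the species of $x$, and the replica from which $x$ comes. The particles of $H$ in $W$ come from the same replica. We bound the sum over steps by the sum over all choices of $H_W$ and $x$ in that replica that satisfy the constraints just listed. By (12), the sets $H,x,\bar H,\zeta,\zeta'$ then become separate integration variables.

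Insert (22) and (20) into (18), and use the bound on the density of the parking sites. Multiply by $\theta^{|\zeta|+|\zeta'|-|m|-|\bar m|}$, which equals 1 by (21). Dropping the constraints that couple the variables, we find that the contribution is at most

$$\frac1Z\int d\lambda(\chi)\;\Sigma_1\,\Sigma_2\,\Sigma_3^2,$$

where

$$\Sigma_1=\sum_{m}\theta^{-|m|}\Big(\frac{2e^{\beta h}}{|Q|}\Big)^{|m|+1}m!\int_{\substack{n(\pi)=m\\ n(H+x)=n-m}}d\lambda(H)\,d\lambda(\pi)\,dx\,dy\;\Delta(\chi+H+\pi,x,y),$$

$$\Sigma_2=\sum_{\bar m}\theta^{-|\bar m|}\,\frac{Z_\chi(n-\bar m)}{Z_\chi(n)},\qquad\Sigma_3=\int_Wd\lambda(\zeta)\,\theta^{|\zeta|}e^{-\beta U(\zeta)} .$$

Choose $\theta=e^{c\beta}$ with $c$ a large constant. In $\Sigma_1$ we merge $H$ and $\pi$ into $\eta_Q$ by (12), which produces a factor at most $|n|^{|m|}/m!$. Because $|n|\le C|Q|$, the sum over $m$ is a convergent geometric series, and

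$$\Sigma_1\le Ce^{\beta h}\int d\lambda(\eta_Q)\,dx\,dy\;\Delta .$$

By (A3), $\Sigma_2\le C$. By (A2) and (iii), $\Sigma_3\le e^{C\beta\ell^{d-1}}$. A crowded seam forces many particles to be parked, but its own energy pays for them.

What remains is the integral (17). We sum over the two replicas, the $q$ species and the family in (iv), and multiply by $2|n|\le C\ell^d$. This proves (11).

## IV. Ageing and relaxation

The relative entropy $\langle f_s^2\ln f_s^2\rangle$ is non-negative and is dissipated at the rate $4T\langle\Gamma f_s\rangle$ [15]. With (5), this gives the first of the bounds

$$\int_0^\infty\langle\Gamma f_s\rangle\,ds\le\frac{\mathcal FN}{4T^2},\qquad\langle f_s^2U\rangle\le CV .\tag{23}$$

The second is proved in Appendix A. There we also show that for every $\delta>0$ one can choose $M$, independently of $s$, $\ell$ and $T$, so that

$$\operatorname{av}_Q\;\mathbb E[f_s(X)^2;\mathcal G_Q^c]\le\delta .\tag{24}$$

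The average is over all positions of $Q$, or over the cubes of a partition of $\Lambda$ into a regular grid.

### A. Loss of positions and neighbors

We derive Result 1 by showing that the future of a particle becomes nearly the same as that of any like particle in its cavity. These particles cannot all end up near the same place.

Call a particle *crowded* if more than $k_0$ particles, itself included, lie within $2r_0$ of it. By (A1) and (23), the mean fraction of crowded particles is at most $C/k_0$ at all times.

We treat both correlation functions together. For the overlap, $z$ is a point of $\Lambda$ and $\sum_z$ means $|B_{r_0}|^{-1}\int dz$. For the bonds, $z$ is a particle and $\sum_z$ is the sum over particles. Let $g_{iz}=1$ if particle $i$ is not crowded and lies within $r_0$ of $z$, with $i\ne z$, and let $g_{iz}=0$ otherwise. Then

$$\sum_zg_{iz}\le k_0,\qquad\sum_ig_{iz}\le k_0 .\tag{25}$$

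Put $t_1=t_w+t$, and for $s\le t_1$ define

$$u_{iz}(s,X)=\mathbb E[g_{iz}(X_{t_1})\,|\,X_s=X],\qquad Y(s)=\sum_{i,z}\langle f_s^2u_{iz}^2\rangle .$$

The $u_{iz}$ lie in $[0,1]$ and inherit the sum rules (25), so $Y\le k_0N$. Each $u_{iz}(s,X_s)$ is a martingale. Hence $Y$ increases, at the rate $2T\sum_{i,z}\langle f_s^2\Gamma u_{iz}\rangle$.

Two balls of radius $r_0$ whose centers are within $r_0$ share a ball of radius $r_0/2$. Setting aside the crowded particles and using the Cauchy-Schwarz inequality, we get for any $s\in[t_w,t_1]$

$$C_{\rm ov},\,C_{\rm b}\le\frac C{k_0}+\frac{2^d}N\sum_{i,z}\langle f_{t_w}^2\,g_{iz}\,u_{iz}(t_w)\rangle\le\frac C{k_0}+2^d\Big(\frac{k_0Y(s)}N\Big)^{1/2}.\tag{26}$$

By (23) and the bound on $Y$, there is a time $s$ in this interval at which

$$\sum_{i,z}\langle f_s^2\Gamma u_{iz}\rangle+\langle\Gamma f_s\rangle\le\alpha N,\qquad\alpha=\frac{k_0+\mathcal F}{T^2t}.\tag{27}$$

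We fix this $s$ and drop it from the notation.

Partition $\Lambda$ into cavities of side $\ell$, and write

$$Y=\sum_Q\sum_{i,z}\mathbb E[f^2u_{iz}^2;\,x_i\in Q].$$

Let $n_Q$ be the number of particles in $Q$. The events $\mathcal G_Q^c$ contribute at most $k_0\sum_Q\mathbb E[f^2n_Q;\mathcal G_Q^c]$. By (A1), $n_Q^2\le C\ell^d(U_Q+\ell^d)$, so $\sum_Q\langle f^2n_Q^2\rangle\le C\ell^dV$. With (24) and the Cauchy-Schwarz inequality, this contribution is at most $Ck_0\sqrt\delta\,V$.

On $\mathcal G_Q$ we let a prime denote evaluation at $X^Q$, and use the identity

$$f^2u^2=fu\,(fu-f'u')+f(f'-f)\,uu'+f^2uu' .\tag{28}$$

For the first term, apply (11) to $F=fu_{iz}$. We tag particle $i$, and also $z$ if it is a particle. For $\psi$ we take the indicator that $\hat Q$ contains particle $i$ and holds at most $C_M\ell^d$ particles, where $C_M$ is large enough that the latter condition holds on $\mathcal G_Q$. We have $\Gamma(fu)\le2f^2\Gamma u+2u^2\Gamma f$ and $\sum_{i,z}\psi u_{iz}^2\le C_Mk_0\ell^d$. Each point lies in at most $5^d$ of the cubes $\hat Q$. Therefore (27) gives

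$$\sum_Q\sum_{i,z}\mathbb E[(fu_{iz}-f'u'_{iz})^2;\,x_i\in Q,\ \mathcal G_Q]\le C'K\alpha N,$$

where $C'$ denotes constants that depend on $k_0$, $M$ and $\ell$, but not on $T$ or $L$. Since $Y\le k_0N$, the first term of (28) contributes at most $C'\sqrt{K\alpha}\,N$.

For the second term, the sum of $u_{iz}u'_{iz}$ over $z$ and over the particles $i$ in $Q$ is at most $C_Mk_0\ell^d$ on $\mathcal G_Q$. We apply the Cauchy-Schwarz inequality and (11) with $F=f$. This contribution is also at most $C'\sqrt{K\alpha}\,N$.

In the third term we drop the restriction to $\mathcal G_Q$ and replace $u'_{iz}$ by its conditional mean $\Pi_Qu_{iz}$. Let $n_i$ be the number of particles in $Q$ of the same physical species as $i$. Exchanging $i$ with one of them, $l\ne z$, turns $u_{iz}$ into $u_{lz}$ and preserves the Gibbs distribution in the cavity. Thus $\Pi_Qu_{lz}=\Pi_Qu_{iz}$ for at least $n_i/2$ labels $l$, counting $i$ itself.

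The second sum rule in (25) now gives $\Pi_Qu_{iz}\le2k_0/n_i$. Since $\sum_i1/n_i\le2V/\ell^d$, the first sum rule bounds the third contribution by $4k_0^2V/\ell^d$. Altogether,

$$\frac{Y}{N}\le Ck_0\sqrt\delta+\frac{Ck_0^2}{\ell^d}+C'\sqrt{K\alpha},\tag{29}$$

with $C$ independent of $M$ and $\ell$.

Given $\varepsilon$, choose $k_0$ to make the first term of (26) small. Then choose $\delta$, which fixes $M$, and a length $\ell_0\ge2$, so that the first two terms of (29) are small enough for $\ell\ge\ell_0$. For $L\ge16\ell_0$ there is an $\ell\in[\ell_0,2\ell_0]$ with $L/\ell$ an integer.

None of these choices involves $T$, so $K\le e^{{\rm const}/T}$. Since $T^{-2}\le e^{2/T}$, the last term of (29) is small enough for all $t\ge e^{E/T}$ with a suitable $E$. This proves Result 1.

### B. Self-diffusion

Let $\hat e$ be a unit vector and $v=-\hat e\cdot\nabla_1U$. The displacement of particle 1 along $\hat e$ is $\Xi=\int_0^tv\,ds+\sqrt{2T}\,\hat e\cdot W_1(t)$. Under time reversal $\Xi$ is odd and $\int v\,ds$ is even, so they are uncorrelated. Hence $\langle\Xi^2\rangle=2Tt-\langle(\int v\,ds)^2\rangle$.

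The spectral theorem gives $\langle(\int v\,ds)^2\rangle\le2t\sup_G[2\langle vG\rangle-T\langle\Gamma G\rangle]$, and integration by parts gives $\langle vG\rangle=-T\langle\hat e\cdot\nabla_1G\rangle$. We arrive at the standard variational bound [4,17]

$$\langle\Xi^2\rangle\ge2Tt\,\inf_G\langle\Gamma F\rangle,\qquad F=\hat e\cdot x_1+G .\tag{30}$$

Here $G$ is smooth and periodic. By convexity it may be taken symmetric in the other like particles.

For every $\eta$, the function $\tilde F-\hat e\cdot x$ is periodic in $x$ and has an integrable weak gradient. Thus $\int_\Lambda\hat e\cdot\nabla_x\tilde F\,dx=V$. Let $Z'=\int d\lambda(\eta)\,e^{-\beta U(\eta)}$. Let $\langle\cdot\rangle'$ be the average with $x$ uniform and $\eta$ in the Gibbs state of the other $N-1$ particles. The Cauchy-Schwarz inequality and (15) give

$$(VZ')^2\le VZ'\langle we^{\beta b}\rangle'\int_\Lambda\mathcal D\,dx\le(VZ')^2\langle we^{\beta b}\rangle'\,\langle\Gamma F\rangle .$$

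The last step uses $\int dx\,d\lambda\,e^{-\beta U(\eta+x)}\le VZ'$.

Choose $R=\max(2,4C_1)$. For $x$ in a unit cube, all the balls $B_{R+1}(x)$ lie in one cube $S$ of fixed size, and $b\le(U_S+R^d)/4$. By (A1), the integral of $w$ over the unit cube is at most $C(1+U_S)\le Ce^{\beta U_S/4}$. Then (A4) gives $\langle we^{\beta b}\rangle'\le e^{C\beta}$. With (30) and $T\ge e^{-1/T}$, this proves Result 2.

### C. Growth of the equilibrated regions

For a set $\mathcal A$ of configurations, the probabilities of $X_s\in\mathcal A$ and $X_s^Q\in\mathcal A$ differ by $\mathbb E[f^2(\mathbf 1_{\mathcal A}-\mathbf 1'_{\mathcal A})]$, where $f=f_s$. By exchangeability, the part on $\mathcal G_Q$ equals

$$\tfrac12\,\mathbb E[(f-f')(f+f')(\mathbf 1_{\mathcal A}-\mathbf 1'_{\mathcal A});\mathcal G_Q].$$

Since $\mathbb E(f+f')^2\le4$, the cavity inequality gives

$$\delta_Q(s)\le\mathbb E[f_s^2;\mathcal G_Q^c]+\big(K\langle\Gamma_{\hat Q}f_s\rangle\big)^{1/2}.$$

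By (23) and (24), the average over $Q$ and $s$ is at most $\delta+(CK\ell^d/T^2t)^{1/2}$. Taking $\delta=\varepsilon/2$ and $A$ large enough proves Result 3.

### D. Relaxation time and static length

By (A4), we can fix $M$ so that $\mathcal G_Q^c$ has equilibrium probability at most $e^{-4\beta\ell^d}$. Let $F(X)=\mathbb E[g(X_t)\,|\,X_0=X]$. The spectral theorem gives $\|F\|_2^2=C_g(2t)\le C_g(t)$ and $\langle\Gamma F\rangle\le1/(Tt)$. By exchangeability,

$$C_g(t)=\langle F\,\Pi_Qg\rangle+\tfrac12\,\mathbb E[(g-g')(F-F')].$$

The part of the last term on $\mathcal G_Q$ is at most $(K/Tt)^{1/2}$, by (11). The part on $\mathcal G_Q^c$ is at most $2\|g\|_4e^{-\beta\ell^d}\|F\|_2$, by Hölder's inequality. Hence

$$C_g(t)\le\big(\|\Pi_Qg\|_2+2\|g\|_4e^{-\beta\ell^d}\big)\,C_g(t)^{1/2}+(K/Tt)^{1/2}.$$

Solving this quadratic inequality and absorbing $1/T$ in $K$ proves Result 4.

## V. Other models

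The exponent 12 and the size ratio 1.4 played no role. The proofs apply to any finite number of species with smooth, monotone, repulsive potentials of finite range that diverge as a power at the origin and satisfy (3). The restriction $d\ge2$ is essential, since in one dimension such particles cannot pass each other.

Hard spheres violate (3), because a small compression can cost an infinite energy. Attractive forces and untruncated tails invalidate (22) in its present form. The Shintani-Tanaka model and glycerol, which are also discussed in Ref. [1], are outside our assumptions. We also rely on the noise in (4), and claim nothing for the deterministic thermostatted dynamics simulated in Ref. [1].

## VI. Summary and Discussion

We have shown that the Brownian soft-particle mixture loses the memory of positions and neighbors within an Arrhenius time, uniformly in its size and age. For these measures of relaxation, this proves the absence of a finite-temperature singularity proposed in Ref. [1], and it replaces "at most super-exponential" by "at most exponential". The apparent activation energy $T\ln\tau$ is bounded above. Equation (1), with $\xi$ growing without limit, therefore cannot describe these times all the way to $T=0$. Ageing cannot make them grow indefinitely either.

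For collective observables, the form of Eq. (1) survives in two dimensions as the inequality (10), with $\xi$ the point-to-set length. A collective relaxation time can diverge at $T>0$ only if this static length does. We have not proved that $\xi$ is finite, and a general proof should not be expected, since our assumptions do not exclude crystallization. Results 1–3 hold whether or not the system orders.

The constants are far from optimal, and we have given no matching lower bound on the relaxation times. The results are therefore compatible with super-Arrhenius data over the whole range accessible to simulations, and they constrain only the extrapolation of such data to low temperature. Estimating the true limiting activation energy, and including inertia, are the natural next problems.

## Appendix A: Static estimates

The following are elementary versions of Ruelle's superstability estimates [18], with the dependence on temperature made explicit. A *cell* is a cube of side between 1 and 2 in a regular grid.

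*Counting.* Divide a cell $c$ into a fixed number of cubes so small that $\phi_{ab}\ge1$ for any pair inside one of them. If such a cube holds $j$ particles, then $j^2\le4\binom j2+1$. The number of particles in the cell therefore obeys

$$n_c^2\le C(U_c+1).\tag{A1}$$

It follows that a configuration of energy $U$ contained in $v$ cells has at most $C(U+v)$ particles, and at most $C(U+v)$ pairs within any fixed distance. Also, $c_0n_c-U_c/2$ is bounded above for any constant $c_0$. For a union $S$ of cells this gives

$$\int_Sd\lambda(\zeta)\,e^{\beta[c_0|\zeta|-U(\zeta)/2]}\le e^{C\beta|S|},\tag{A2}$$

with $C$ depending on $c_0$.

*Insertion.* Let $S$ be a cube or all of $\Lambda$, and suppose that at most $\rho'|S|$ particles lie within distance 1 of $S$. Choose $r_1$ with $\rho'|B_{r_1}|\le1/4$. The points within $r_1$ of these particles fill at most a quarter of $S$. Over the rest of $S$, the integral of the insertion energy is at most $\rho'|S|\,|B_1|\max_{a,b}\phi_{ab}(r_1)$. By Markov's inequality, there is a constant $h=h(\rho')$ such that the insertion energy is at most $h$ on at least half of $S$.

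Adding a particle thus multiplies the partition function in $S$ by at least $e^{-\beta h}/2\rho'$, as long as the bound on the number of particles still holds afterwards. If it holds for $\chi$ together with $n$ particles in $S$, then

$$Z_\chi(n-m)\le e^{C\beta|m|}Z_\chi(n),\qquad0\le m\le n,\tag{A3}$$

with $C$ depending on $\rho'$.

*Local energy.* Let $S$ be a cube of side at least 1, or $\Lambda$ itself. Write $Z(\mathbf N)$ for the partition function in $\Lambda$ with particle numbers $\mathbf N$. Dropping the interaction between $S$ and its exterior, and using (A3) and (A2), we obtain

$$\langle e^{\beta U_S/2}\rangle\le\int_Sd\lambda(\zeta)\,e^{-\beta U(\zeta)/2}\,\frac{Z(\mathbf N-n(\zeta))}{Z(\mathbf N)}\le e^{C\beta|S|}.\tag{A4}$$

The entropy inequality $\frac\beta2\langle f_s^2U\rangle\le\langle f_s^2\ln f_s^2\rangle+\ln\langle e^{\beta U/2}\rangle$ now gives the second bound in (23).

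*Proof of (24).* By (23), $\operatorname{av}_Q\langle f_s^2U_{\hat Q}\rangle\le C\ell^d$. For $M_0$ large, we therefore have $U_{\hat Q}(X_s)\le M_0\ell^d$ except with averaged probability $\delta/2$. For such a configuration $\hat Q$ holds at most $C_0\ell^d$ particles, where $C_0$ denotes constants depending on $M_0$. Then (A3) with $m=n$ gives $Z_\chi(n)\ge e^{-\beta U(\chi)-C_0\beta\ell^d}$.

The conditional probability that $U(X_s^Q)-U(\chi)>M_1\ell^d$ is thus at most $\exp[q\ell^d+(C_0-M_1)\beta\ell^d]$, which is below $\delta/2$ for $M_1$ large. Outside this event $U_{\hat Q}(X_s^Q)\le(M_0+M_1)\ell^d$. We take $M=M_0+M_1$.

*The quench.* Let $z_T\le1$ be the average of $e^{-U/T}$ over uniform positions. Let $\bar U$ be the mean energy of the Gibbs state at $T_0\ge T$, and let $\mathcal H\ge0$ be its relative entropy with respect to the uniform measure. For this initial state the left side of (5) is

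$$\bar U+T\mathcal H+T\ln z_T\le\bar U+T_0\mathcal H=-T_0\ln z_{T_0}\le N(h+T_0\ln2).$$

The last step follows by inserting the particles one at a time.

## Appendix B: Constructing the sweep

We use the Hobby-Rice theorem [19], which is the continuous form of necklace splitting. It states that, given $r$ integrable real functions on an interval, one can cut the interval at no more than $r$ points and share the pieces between two sets on which each function has equal integrals.

Halve the sides of $Q$ repeatedly until it consists of $p\le\ell^d$ cells. Number the cells so that every dyadic subcube is a run of consecutive numbers, and identify cell $c$ with the interval $[c-1,c)$. Let $D$ be the vector-valued step function on $[0,p)$ that equals $n(\omega'_c)-n(\omega_c)$ on that interval. Call a set *balanced* if the integral of $D$ over it vanishes. The whole interval is balanced.

Apply the theorem to the indicator of a balanced set and to its products with the $q$ components of $D$. This splits the set into two balanced halves of equal length, with at most $q+1$ new cuts. Iterating, we obtain a binary tree of balanced sets. A set of generation $j$ has length $p2^{-j}$ and consists of at most $1+(q+1)j$ half-open intervals. We stop at the $p$ leaves of length 1.

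Let $S_k$ be the union of the first $k$ leaves. It is balanced. By the binary expansion of $k$, it is a union of at most one set from each generation. It therefore consists of at most $C\ln^2p$ intervals.

Define $I_k$ as the union of the cells contained in $S_k$. Define $O_k$ as the union of the cells that are disjoint from $S_k$ and do not touch $I_k$ in space, even at a corner. These sets are monotone in $k$, have the required first and last values, and satisfy (i).

To check (ii), let $t_c$ be the fraction of cell $c$ covered by $S_k$. Balance gives

$$\sum_c\big[t_c\,n(\omega'_c)+(1-t_c)\,n(\omega_c)\big]=n,$$

and the same identity holds with $\omega$ and $\omega'$ exchanged. All terms are non-negative, with $t_c=1$ on $I_k$ and $t_c=0$ on $O_k$. This proves (ii).

To check (iii), note that a cell of $W_k$ is of one of three kinds. It contains an endpoint of an interval of $S_k$ or $S_{k+1}$, or it coincides with the $(k+1)$th leaf, or it touches $I_{k+1}$ from outside. There are at most $C\ln^2p$ cells of the first two kinds.

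For the third kind, consider a run of at most $v$ consecutive cells. It is a union of dyadic cubes of at most $v$ cells each, with at most $2^{d+1}$ cubes of each size. Summing their surfaces, we find that it is touched from outside by at most $Cv^{(d-1)/d}$ cells. Apart from cells containing an endpoint, $I_{k+1}$ consists of one run for each of the intervals that make up $S_{k+1}$. The number of cells in $W_k$ is therefore at most

$$C\ln^2p+C\sum_{j\ge0}(1+j)\,(p2^{-j})^{(d-1)/d}\le C\ell^{d-1}.$$

Finally, $(I_k,O_{k+1})$ is determined by $I_k$, $I_{k+1}$ and the set of cells that meet $S_{k+1}$. Each of these is a union of at most $C\ln^2p$ runs. The number of possibilities is at most $\exp(C\ln^3p)\le\exp(C\ell^{d-1})$, which proves (iv).
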